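\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Y}{\mathrm{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BS}{BS}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\renewcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Tight spans, gluing, and affine actions on\\ non-archimedean trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three principal theorems of S.~O~Rourke's paper on affine actions on $\Lambda$-trees. The tree of an affine length function is obtained as a space of functions, on which the group visibly acts by dilations. Closure under free products is proved by gluing and a coordinate projection, with no use of axes or of the classification of affine automorphisms. The gluing also preserves rigidity, whether or not the actions are free.
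\end{abstract}

\section*{Introduction}

R.~Lyndon \cite{Lyndon} introduced abstract length functions on groups, and I.M.~Chiswell \cite{Chiswell-length} showed that the integer-valued ones come from isometric actions on trees. The same correspondence holds for $\Lambda$-trees, where $\Lambda$ is any ordered abelian group; see \cite{Chiswell-book}. Actions on $\R$-trees by dilations were studied by I.~Liousse \cite{Liousse}. S.~O~Rourke \cite{affine} combined these two generalisations by allowing each group element to rescale distances by an order-preserving automorphism of $\Lambda$.

Three theorems head his paper, and we reprove all of them. The first supplies examples.

\begin{theorem}\label{exx}
There are free affine actions
\begin{enumerate}
\item of the Heisenberg group $\UT(3,\Z)$ on a $\Z^3$-tree;
\item of $C_\infty\wr C_\infty$ on a $\Z\times\R$-tree;
\item of $\BS(1,a)$ on a $\Z\times\R$-tree, for each positive integer $a$.
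\end{enumerate}
\end{theorem}

The second is the duality between length functions and actions.

\begin{theorem}\label{duality}
Let $\alpha:G\to\Aut^+(\Lambda)$ be a homomorphism. A function $L:G\to\Lambda$ is an $\alpha$-Lyndon length function if and only if $L(g)=d(o,go)$ for some $\alpha$-affine action on a $\Lambda$-tree $T$ and some $o\in T$.

The pair $(T,o)$ can be chosen with the following property. If $(Z,w)$ also realises $L$, there is a unique equivariant isometric embedding $T\to Z$ taking $o$ to $w$, and its image is the subtree spanned by $Gw$.
\end{theorem}

The third has by far the longest proof in \cite{affine}. We state it in the detailed form of Theorem~3.1 and Corollary~3.2 of that paper.

\begin{theorem}\label{free-product}
Let $G=\ast_{i\in I}G_i$.
\begin{enumerate}
\item Given affine actions of the $G_i$ on $\Lambda$-trees $X_i$, there is an affine action of $G$ on a $\Lambda$-tree in which each $X_i$ embeds isometrically and $G_i$-equivariantly. Each of the properties free, rigid and regular holds for this action if it holds for all the given ones.
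\item If each $G_i$ has a free affine action on a $\Lambda_i$-tree, then $G$ has a free affine action on a $\Lambda$-tree, where $\Lambda$ is the lexicographic direct sum of the $\Lambda_i$.
\end{enumerate}
\end{theorem}

Part (1) is slightly stronger than the original, where rigidity is obtained only in the presence of basepoints with trivial stabiliser.

In \cite{affine} the duality is proved by forming a quotient metric space from $G$, quoting the embedding theorem for $0$-hyperbolic spaces, and extending affine maps over the resulting tree. We write the tree down as a set of functions on $G$. The metric is a maximum norm and the action is by translating and rescaling functions, so no quotient or extension is needed.

For free products, \cite{affine} verifies the length function axioms on reduced words, case by case, and then shows that cyclically reduced words of length at least two are hyperbolic. The passage from $\Lambda_i$ to $\Lambda$ rests on the structure of axes and on a fixed point criterion involving their radii. We glue rescaled copies of the $X_i$. The action is then affine because the glued metric is unique, and free for set-theoretic reasons. The passage from $\Lambda_i$ to $\Lambda$ takes a few lines, since a $\Lambda$-valued function can be composed with the projection to $\Lambda_i$.

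The constructions we adapt are not ours. The function space is the \emph{tight span} of J.~Isbell \cite{Isbell} and A.~Dress \cite{Dress}, who showed that it is a tree for real metrics satisfying the four-point condition; U.~Lang \cite{Lang} uses it to produce isometric actions. The coordinates $\pt gm$ and the distance formula below are those of Chiswell's construction \cite[\S2.4]{Chiswell-book}. Gluing along points is standard for isometric actions: see \cite[2.1.13, 2.1.14]{Chiswell-book} and the graphs of actions of G.~Levitt \cite{Levitt} and V.~Guirardel \cite[\S4.3]{Guirardel}. Rescaled copies of vertex trees, joined along ends, occur in O~Rourke's later combination theorem \cite{combination}; that paper quotes the free product theorem from \cite{affine}. The actions in \S2 and the idea of a lexicographic group in Theorem~\ref{free-product}(2) come from \cite{affine}, and only their verification is changed.

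We assume nothing beyond normal forms in free products and the elementary facts in \S1.1.

\section{Fundamentals}

\subsection{$\Lambda$-trees and affine actions}

The following facts about $\Lambda$-trees are in \cite[\S2.1 and Lemma 2.4.3]{Chiswell-book}. In a $\Lambda$-metric space put $(x\cdot y)_v=\frac12(d(v,x)+d(v,y)-d(x,y))$. The space is a \emph{$\Lambda$-tree} if it is geodesic and, for one $v$ (equivalently every $v$) and all $x,y,z$,
$$(x\cdot y)_v\in\Lambda\quad\mbox{and}\quad (x\cdot y)_v\geq\min\{(x\cdot z)_v,(y\cdot z)_v\}.$$
In a $\Lambda$-tree there is a unique segment $[x,y]$ from $x$ to $y$, so a geodesic subspace is a subtree. This segment consists of the points $p$ with $d(x,p)+d(p,y)=d(x,y)$. The segments $[v,x]$, $[v,y]$ and $[x,y]$ have a unique common point, the \emph{median} $\Y(v,x,y)$, which lies at distance $(x\cdot y)_v$ from $v$. It follows that if $p\in[v,x]$ and $q\in[v,y]$ lie at distances $m$ and $n$ from $v$, then
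\begin{equation}\label{tripod}
d(p,q)=m+n-2\min\{m,n,(x\cdot y)_v\}.
\end{equation}

Let $\Aut^+(\Lambda)$ be the group of order-preserving automorphisms of $\Lambda$, and $\alpha:G\to\Aut^+(\Lambda)$ a homomorphism. An action of $G$ on a $\Lambda$-tree is \emph{$\alpha$-affine} if $d(gx,gy)=\alpha_gd(x,y)$ for all $g,x,y$. Such an action preserves segments and medians. It is \emph{rigid} if no element maps a segment onto a proper subset of itself.

As in \cite{affine}, a \emph{free} action has trivial point stabilisers and no inversions, an inversion being an element that fixes no point but whose square does. When stabilisers are trivial, the inversions are exactly the elements of order two. So an action is free if and only if its stabilisers are trivial and the group has no element of order two.

\subsection{The tree of an affine length function}

Given $L:G\to\Lambda$, put
$$\delta(g,h)=\alpha_gL(g^{-1}h),\qquad \cc(g,h)=\tfrac12\left(L(g)+L(h)-\delta(g,h)\right).$$
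One calls $L$ an \emph{$\alpha$-Lyndon length function} if, for all $g,h,k\in G$,
\begin{enumerate}
\item[(L1)] $\cc(g,h)\in\Lambda$;
\item[(L2)] $L(1)=0$;
\item[(L3)] $L(g)=\alpha_gL(g^{-1})$;
\item[(L4)] $\cc(g,h)\geq\min\{\cc(g,k),\cc(h,k)\}$.
\end{enumerate}
By (L3), $\delta$ and $\cc$ are symmetric. Hence (L4) is equivalent to the isosceles condition used in \cite{affine}, which says that the two smallest of its three terms are equal. We have $\cc(g,1)=0$ and $\cc(g,g)=L(g)$, so the cases $k=1$ and $h=g$ of (L4) give $0\leq\cc(g,k)\leq L(g)$ for all $g,k$.

If $L(g)=L_x(g)=d(x,gx)$ for an $\alpha$-affine action on a $\Lambda$-tree, then $\delta(g,h)=d(gx,hx)$ and $\cc(g,h)=(gx\cdot hx)_x$, and (L1)--(L4) are immediate. This is the easy direction of Theorem~\ref{duality}. The rest is contained in the next result.

\begin{theorem}\label{span}
Let $L$ be an $\alpha$-Lyndon length function, and let $T$ be the set of functions $x:G\to\Lambda$ such that
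\begin{enumerate}
\item[\rm(T1)] $x(a)+x(b)\geq\delta(a,b)$ for all $a,b\in G$;
\item[\rm(T2)] for each $a$, equality holds for some $b$.
\end{enumerate}
Then the formulae
$$d(x,y)=\max_{k\in G}|x(k)-y(k)|,\qquad (\gamma x)(k)=\alpha_\gamma\, x(\gamma^{-1}k)$$
make $T$ a $\Lambda$-tree with an $\alpha$-affine action of $G$. The function $L$ is itself a point $o$ of $T$, we have $L_o=L$, and $(T,o)$ has the uniqueness property of Theorem~\ref{duality}.
\end{theorem}

\pf \emph{The points.} For $g\in G$ and $m\in\Lambda$ with $0\leq m\leq L(g)$, define a function $f=\pt gm$ by
\begin{equation}\label{point}
f(k)=m+L(k)-2\min\{m,\cc(g,k)\}.
\end{equation}
Then $f(1)=m$ and $f(g)=L(g)-m$, so (\ref{point}) can be rewritten as
\begin{equation}\label{maxform}
f(k)=\max\{\delta(1,k)-f(1),\ \delta(g,k)-f(g)\}.
\end{equation}
This gives (T2). For (T1), put $s=\min\{m,\cc(g,a)\}$ and $t=\min\{m,\cc(g,b)\}$. The larger of these is at most $m$, and the smaller is at most $\cc(a,b)$ by (L4). Therefore
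$$f(a)+f(b)-\delta(a,b)=2\left(m+\cc(a,b)-s-t\right)\geq0,$$
and $f\in T$.

Conversely, let $x\in T$. Taking $a=b$ in (T1) gives $x\geq0$. Choose $g$ with $x(1)+x(g)=L(g)$, and put $f=\pt g{x(1)}$. Then $x$ and $f$ agree at $1$ and $g$, so $x\geq f$ by (T1) and (\ref{maxform}). For each $a$ there is $b$ with $x(a)+x(b)=\delta(a,b)\leq f(a)+f(b)$, which forces $x(a)=f(a)$. Thus $T$ consists exactly of the functions $\pt gm$.

\smallskip
\emph{The metric.} Let $x=\pt gm$, $y=\pt hn$ and $r=\min\{m,n,\cc(g,h)\}$. Using (\ref{maxform}) for $y$ and (T1) for $x$, we get
$$y(k)-x(k)\leq\max\{x(1)-y(1),\ x(h)-y(h)\}=m+n-2r$$
for all $k$. By symmetry the same bound holds for $x(k)-y(k)$, and the display shows that it is attained at $k=1$ or $k=h$. So the maximum defining $d$ exists, $d$ is a metric, and
\begin{equation}\label{dist}
d(\pt gm,\pt hn)=m+n-2\min\{m,n,\cc(g,h)\}.
\end{equation}

We have $o=L=\pt g0$ for every $g$, so $(x\cdot y)_o=r$. These products lie in $\Lambda$ and satisfy the required inequality by (L4). By (\ref{dist}), $\pt gr=\pt hr$, and the points $\pt gs$ ($m\geq s\geq r$) followed by the points $\pt ht$ ($r\leq t\leq n$) form a segment from $x$ to $y$. Hence $T$ is a $\Lambda$-tree.

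\smallskip
\emph{The action.} Since $\delta(\gamma a,\gamma b)=\alpha_\gamma\delta(a,b)$ and $\alpha_\gamma$ preserves the order, the stated action preserves (T1) and (T2) and rescales $d$ by $\alpha_\gamma$. Also $go=\delta(g,\cdot)=\pt g{L(g)}$. So $d(o,go)=L(g)$, and $T$ is the union of the segments $[o,go]$.

\smallskip
\emph{Uniqueness.} Suppose that $(Z,w)$ realises $L$. Let $\mu$ send $\pt gm$ to the point of $[w,gw]$ at distance $m$ from $w$. By (\ref{tripod}) and (\ref{dist}), $\mu$ is well defined and isometric, and it is the only isometric embedding with $go\mapsto gw$ for all $g$. Its image is a subtree equal to $\bigcup_g[w,gw]$, hence is the subtree spanned by $Gw$. Finally (\ref{point}) and (\ref{dist}) give $x(k)=d(x,ko)=d(\mu x,kw)$. So $\mu^{-1}$ sends $z$ to the function $k\mapsto d(z,kw)$, and this map is equivariant. \qed

We call $T$ the \emph{tight span of $L$ over $\Lambda$}.

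\section{Examples}

An ordered abelian group $\Lambda$ is a $\Lambda$-tree with metric $|x-y|$. For $\beta\in\Aut^+(\Lambda)$, a map $x\mapsto\beta x+\nu$ rescales this metric by $\beta$, and $\beta$ depends multiplicatively on the map. Products are ordered lexicographically. The groups below are torsion-free, so to prove Theorem~\ref{exx} we need only check that stabilisers are trivial.

\begin{example}[The Heisenberg group]
Identify $\UT(3,\Z)$ with $\Z^3$ by listing the entries in positions $(1,2)$, $(2,3)$, $(1,3)$. Left multiplication becomes
$$(a,b,c)\cdot(x,y,z)=(a+x,\ b+y,\ c+z+ay).$$
The linear part $(x,y,z)\mapsto(x,y,z+ay)$ lies in $\Aut^+(\Z^3)$, and the action of a group on itself has trivial stabilisers.
\end{example}

\begin{example}[The wreath product and the Baumslag--Solitar groups]
For real $t>0$, the group $\Z[t,t^{-1}]\rtimes\Z$ acts affinely on $\Z\times\R$ by
$$(r,n)\cdot(x,y)=(x+n,\ t^ny+r).$$
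A fixed point forces $n=0$ and then $r=0$. The group is $C_\infty\wr C_\infty$ when $t$ is transcendental, and $\BS(1,a)$ when $t$ is a positive integer $a$.
\end{example}

\section{Constructions}

A length function $L$ is \emph{regular} if for all $g,h$ there is $u$ with
$$L(u)=\cc(g,h),\qquad L(g)=L(u)+\delta(u,g),\qquad L(h)=L(u)+\delta(u,h).$$
An action is regular if some $L_x$ is. For $L=L_x$ the three equations say precisely that $ux=\Y(x,gx,hx)$. Thus an action is regular if and only if some orbit is closed under medians.

\subsection{Free products}

\begin{lemma}\label{glue}
Let a set $X$ be the union of a well-ordered family of $\Lambda$-trees, called \emph{sheets}. Suppose that each sheet after the first meets the union of its predecessors in exactly one point, its \emph{root}.
\begin{enumerate}
\item Exactly one $\Lambda$-tree metric on $X$ extends the metrics of the sheets.
\item A non-degenerate segment meets only finitely many sheets in more than one point. These intersections are segments, and they cover it.
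\item If $M\subseteq X$ contains all roots and meets each sheet in a set closed under medians, then $M$ is closed under medians.
\end{enumerate}
\end{lemma}

\pf We add the sheets one at a time, by transfinite induction. Limit stages are immediate: any finitely many points are present at an earlier stage, and each later sheet meets that stage in at most one point.

So let $W$ be the tree built so far, and $S$ the next sheet, with root $v$. For $x\in W$ and $y\in S$ put $d(x,y)=d(x,v)+d(v,y)$. This gives a geodesic metric on $W\cup S$, with $(x\cdot y)_v=0$ for such $x$ and $y$. For a triple contained in neither $W$ nor $S$, two of the three products at $v$ therefore vanish, and the third is a non-negative element of $\Lambda$. Hence $W\cup S$ is a $\Lambda$-tree. The formula for $d(x,y)$ is forced: in any $\Lambda$-tree metric extending those of $W$ and $S$, the median $\Y(v,x,y)$ lies in $[v,x]\cap[v,y]\subseteq W\cap S$, so $v\in[x,y]$.

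Property (2) persists because $[x,y]=[x,v]\cup[v,y]$. Property (3) persists because $\Y(x,x',y)=\Y(x,x',v)$ whenever $x,x'$ lie in one of $W,S$ and $y$ lies in the other. \qed

\noindent\textbf{Proof of Theorem~\ref{free-product}(1): }
We may assume that $I\neq\emptyset$. Let $\alpha:G\to\Aut^+(\Lambda)$ extend the given homomorphisms on the $G_i$, and choose basepoints $o_i\in X_i$.

\smallskip
\emph{The tree.} Let $G\times_{G_i}X_i$ be the $G$-set of symbols $g\cdot x$ ($g\in G$, $x\in X_i$), subject to $gs\cdot x=g\cdot sx$ for $s\in G_i$. It is a disjoint union of sheets $g\cdot X_i$, one for each coset $gG_i$. The formula
$$d(g\cdot x,g\cdot y)=\alpha_g\,d(x,y)$$
is independent of the coset representative and makes each sheet a $\Lambda$-tree. An element $\gamma\in G$ maps sheets to sheets, rescaling their metrics by $\alpha_\gamma$. Let $X$ be the $G$-set obtained from $\bigsqcup_iG\times_{G_i}X_i$ by the identifications
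$$g\cdot o_i=g\cdot o_j\qquad(g\in G,\ i,j\in I).$$

Each sheet is uniquely of the form $w\cdot X_i$, where the reduced word $w$ does not end in a syllable from $G_i$. Call the number of syllables of $w$ its \emph{depth}, and well-order the sheets so that depth is non-decreasing. The identifications for $g=1$ attach the other sheets of depth $0$ to the first one, at the points $1\cdot o_i$. If $g$ ends in a syllable from $G_j$, the identifications for $g$ attach each sheet $g\cdot X_i$ with $i\neq j$, at the point $g\cdot o_i$, to the sheet $g\cdot X_j$, which has smaller depth. This accounts for all identifications, and attaches every sheet after the first exactly once to an earlier one. So the sheets embed in $X$ and Lemma~\ref{glue} applies.

Let $d$ be the resulting metric. For $\gamma\in G$, the function $\alpha_\gamma^{-1}d(\gamma x,\gamma y)$ is also a $\Lambda$-tree metric on $X$ extending those of the sheets, so it equals $d$. Thus the action is $\alpha$-affine, and $x\mapsto1\cdot x$ is the required embedding of $X_i$.

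\smallskip
\emph{Free actions.} Choose a set $R_i$ of orbit representatives in $X_i$ with $o_i\in R_i$. If $G_i$ acts freely then $G\times_{G_i}X_i=G\times R_i$ as a $G$-set. Hence $X=G\times R$, where $R$ is the disjoint union of the $R_i$ with the $o_i$ identified, and stabilisers are trivial. There is no element of order two in $G$, since it would be conjugate into a factor.

\smallskip
\emph{Rigid actions.} Suppose that $\gamma\sigma\subseteq\sigma$ for a non-degenerate segment $\sigma$. The finite set of sheets meeting $\sigma$ in more than one point is mapped injectively into itself by $\gamma$. So some $\gamma^n$ with $n\geq1$ stabilises each of these sheets $S$, and maps the segment $\sigma\cap S$ into itself. The stabiliser $gG_ig^{-1}$ of $S=g\cdot X_i$ acts on $S$ as $G_i$ does on $X_i$, hence rigidly. Therefore $\gamma^n(\sigma\cap S)=\sigma\cap S$. These segments cover $\sigma$, so $\sigma=\gamma^n\sigma\subseteq\gamma\sigma$, and $\gamma\sigma=\sigma$.

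\smallskip
\emph{Regular actions.} Choose the $o_i$ so that each $G_io_i$ is closed under medians. The points $g\cdot o_i$ form a single orbit $M$ in $X$, which contains all roots. No other points take part in the identifications, so $M$ meets $g\cdot X_i$ in $g\cdot(G_io_i)$. By Lemma~\ref{glue}(3), $M$ is closed under medians. \qed

\subsection{Changing the ordered abelian group}

Order $I$ linearly, and order $\Lambda=\bigoplus_{i\in I}\Lambda_i$ by the sign of the first non-zero coordinate. Theorem~\ref{free-product}(2) follows at once from part (1) and the next lemma.

\begin{lemma}
A group $H$ with a free affine action on a $\Lambda_i$-tree $Z$ has a free affine action on a $\Lambda$-tree.
\end{lemma}

\pf Let the action be $\alpha$-affine, and put $L=L_w$ for some $w\in Z$. Extend each $\alpha_g$ to $\Lambda$ by the identity on the other summands. Then $L$ is an $\alpha$-Lyndon length function over both $\Lambda_i$ and $\Lambda$. Let $T_i$ and $T$ be the corresponding tight spans, and let $p:\Lambda\to\Lambda_i$ be the projection.

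If $m\in\Lambda$ and $0\leq m\leq L(g)$, then all coordinates of $m$ before the $i$th vanish. On the subgroup of elements with this property $p$ is non-decreasing, and so commutes with minima. Hence (\ref{point}) gives
$$p\circ\pt gm=\pt g{p(m)}.$$
Since $p$ commutes with each $\alpha_g$, the map $x\mapsto p\circ x$ is an equivariant map $T\to T_i$. By Theorem~\ref{span}, $T_i$ maps equivariantly to $Z$. An element fixing a point of $T$ therefore fixes a point of $Z$, and is trivial. As $H$ has no element of order two, its action on $T$ is free. \qed

\end{document}
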